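\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,width=150mm,top=25mm,bottom=25mm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\begin{center}
\Large\textbf{The Lifetime of Brownian Particles Interacting\\ through Local Times on General Networks}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

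\begin{abstract}
We consider $N$ Brownian particles on the half-line that are reflected at the origin and pushed towards it by one another's local times, through a nonnegative matrix of weights. Baker, Hambly \& Jettkant showed that such a system can break down in finite time, found the limit of the breakdown time when all weights are equal, and left other networks open. We prove that, for every network and every covariance of the noise, the inverse square root of the breakdown time has the law of the supremum of an explicit Gaussian process. From this we develop the large-$N$ theory. A McKean--Vlasov system predicts the breakdown time of an arbitrary network, with an error of optimal order that vanishes once the degrees dominate $\log N$. On dense networks and on expanders, the breakdown time is determined by the graphon limit or the local limit. Near criticality it has an inverse chi-squared law governed by Kemeny's constant. Finally, sparse networks have a second phase transition that the mean-field equation misses: on a random $d$-regular graph, the lifetime drops from order one to order $1/\log N$ as the interaction strength crosses $d/(2\sqrt{d-1})$.
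\end{abstract}

\section{Introduction}

This article concerns Brownian particles on $[0,\infty)$ for which the cost of reflecting one particle at the origin is borne by the others. Baker, Hambly \& Jettkant \cite{BHJ} studied the regime in which this feedback is strong enough to stop the system. In their interpretation the particles are banks, the weights form a network of exposures, and the breakdown is a liquidity crisis. They describe the configurations at which the system stops, and prove that the breakdown time converges when all weights are equal. They name the limit for other networks as an open direction.

The difficulty is that the breakdown time is an extreme statistic. A vanishing fraction of the particles can stop the whole system, so convergence of empirical measures does not control it. We first give an exact formula for this time, valid on any finite network, and then use it to treat large networks, both dense and sparse.

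\subsection{Finite Particle System}

Let $N\ge2$ and let $Q=(q_{ij})$ be an $N\times N$ matrix with nonnegative entries. Let $W$ be a Brownian motion in $\R^N$ with covariance matrix $A$, and let $\xi\in(0,\infty)^N$ be independent of $W$. Inequalities and positive parts of vectors are taken componentwise, and scalars are identified with constant vectors. For a bounded path $f$, set $\Gamma(f)_t=\sup_{r\le t}(f_r)_+$. The particle system is
\begin{equation}\label{eq:ps}
X_t=\xi+W_t+(I-Q)L_t,\qquad L=\Gamma(QL-\xi-W).
\end{equation}
The second identity says that $L^i$ is the reflection term that keeps $X^i$ nonnegative.

We use the following facts from \cite[Theorem 1.4(i)]{BHJ} and the discussion preceding it. SDE \eqref{eq:ps} has a unique maximal solution, with $L$ continuous on a random interval $[0,\tau)$. If $\tau<\infty$, then $X$ has a limit $X_\tau$, and the minor of $Q$ indexed by the vanishing coordinates of $X_\tau$ has spectral radius at least one. (For singular $A$, their notion of solution includes a minimality condition, which we adopt but do not use.) We call $\tau$ the \emph{breakdown time}.

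The central object is the cone
\[
\K=\{v\in[0,\infty)^N: v\le Q^\top v\}.
\]
Extending a left Perron vector of the above minor by zero, we see that
\begin{equation}\label{eq:stop}
\text{if }\tau<\infty,\text{ then }v\cdot X_\tau=0\text{ for some }v\in\K\setminus\{0\}.
\end{equation}
Let $\V_t$ be the set of left-continuous, componentwise nonincreasing paths $V\colon[0,t]\to\K$. Each $V\in\V_t$ determines a vector of measures $\nu$ on $[0,t]$ through $\nu([r,t])=V_r$. The Wiener integral $\int_0^tV\cdot\dd W$ equals $\int W\cdot\dd\nu$, and we use this as its pathwise definition. Put
\[
S_t=\sup\Bigl\{-\int_0^tV\cdot\dd W : V\in\V_t,\ \xi\cdot V_0\le1\Bigr\}.
\]
Given $\xi$, this is the supremum of a bounded centred Gaussian process.

\begin{theorem}\label{thm:exact}
For every $Q$ and $A$, we have $\tau=\inf\{t>0:S_t>1\}$ almost surely. Conditionally on $\xi$,
\[
\tau^{-1/2}\overset{\mathrm{law}}{=}S_1 .
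\]
In particular, if $\xi$ is deterministic and $\sigma^2=\max\{v^\top Av: v\in\K,\ \xi\cdot v\le1\}$, then
\begin{enumerate}[noitemsep,label=(\roman*)]
\item $\tau<\infty$ a.s.\ if $\sigma>0$, and $\tau=\infty$ a.s.\ if $\sigma=0$;
\item if $\sigma>0$, then $\pr(|\tau^{-1/2}-\E\tau^{-1/2}|>u)\le2e^{-u^2/(2\sigma^2)}$ for all $u>0$;
\item if $\sigma>0$, then $\lim_{t\downarrow0}t\log\pr(\tau\le t)=-1/(2\sigma^2)$.
\end{enumerate}
\end{theorem}

\begin{remark}
A vector $v\in\K$ describes a weighted coalition that cannot increase its holdings $v\cdot X$ by reflection. The theorem says that the system stops when some coalition, which may shrink over time and is chosen with hindsight, has lost its initial capital. The proof also shows that no other nondecreasing choice of $L$, even one that anticipates the noise, keeps all particles nonnegative beyond $\tau$.
\end{remark}

\begin{remark}
Item (i) amends the criterion in \cite[Theorem 1.4(iii)]{BHJ} in a degenerate case. Take $N=3$, let $q_{12}=q_{21}=q_{13}=1$ be the only nonzero weights, and let $W^2=-W^1$ with $W^3$ independent. None of the three conditions listed there holds. However, $X^1+X^2=\xi_1+\xi_2-L^3$, so $\tau<\infty$. This agrees with (i), because $(1,1,1)\in\K$.
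\end{remark}

\subsection{Mean-Field Limit}

In the limit theorems we assume that $A=I$ and that the $\xi_i$ are independent with values in a fixed interval $[a,b]\subset(0,\infty)$. The McKean--Vlasov system attached to $Q$ is
\begin{equation}\label{eq:mv}
\tilde X=\xi+W-Q\ell+\Gamma(Q\ell-\xi-W),\qquad \ell=\E\,\Gamma(Q\ell-\xi-W).
\end{equation}
Its particles are independent. We let $\ell$ be the least solution with values in $[0,\infty]^N$, that is, the increasing limit of the Picard iterates $\ell^{(n)}$ started from $\ell^{(0)}=0$. Its lifetime is $T=\sup\{t:\max_i\ell^i_t<\infty\}$.

By Lemma \ref{lem:mv}, $\ell$ is continuous on $[0,T)$, and $T\ge a^2/\kappa^2$, where $\kappa$ is the largest row sum of $Q$. Suppose that all row sums equal $\alpha$ and the $\xi_i$ have the same law. Then each $\ell^i$ is the maximal solution of the scalar equation of \cite[Theorem 1.12]{BHJ}, and we write $T_{\mathrm{mf}}(\alpha)$ for $T$.

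How well the exposures are spread out is measured by
\[
\beta=\max_i\Bigl(\sum_jq_{ij}^2\Bigr)^{1/2}.
\]

\begin{theorem}\label{thm:mf}
There is a universal constant $C$ such that, for every nonnegative matrix $Q$,
\begin{equation}\label{eq:mfbound}
\E\bigl|\tau^{-1/2}-T^{-1/2}\bigr|\le\frac Ca\bigl(1+(b-a)T^{-1/2}\bigr)\,\beta\sqrt{\log N}.
\end{equation}
Moreover, let $0<t<t'<T$. There are $c,C'>0$, depending only on $a,b,t,t'$ and $\max_i(Q\ell_{t'})_i$, such that the following holds whenever $\beta\sqrt{\log N}\le c$. With probability at least $1-2/N$,
\[
\tau>t\qquad\text{and}\qquad\max_i\sup_{r\le t}|X^i_r-\tilde X^i_r|\le C'\beta\sqrt{\log N}.
\]
\end{theorem}

No symmetry, connectivity or convergence of the network is assumed. For example, take any $d$-regular graph with weight $\alpha/d$ on each edge and i.i.d.\ initial conditions. If $d/\log N\to\infty$, then $\tau\to T_{\mathrm{mf}}(\alpha)$ in probability. For the complete graph, \eqref{eq:mfbound} gives the rate $\sqrt{\log N/N}$, where \cite[Theorem 1.15]{BHJ} gives convergence without a rate.

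\begin{remark}
The order of \eqref{eq:mfbound} is optimal. Split the particles into blocks of size $d\le\sqrt N$, put $q_{ij}=1/d$ within blocks and $q_{ij}=0$ otherwise, and let $\xi=1$. Then $T=\infty$, $\beta=d^{-1/2}$, and $\K$ consists of the nonnegative vectors that are constant on blocks. Hence $S_1$ is the maximum of $N/d$ independent copies of $d^{-1/2}|Z|$, with $Z$ standard normal, and its mean has order $\beta\sqrt{\log N}$.

Now raise the weights to $\alpha/d$ with $\alpha>1$, which only enlarges $\K$, and take $d\sim c\log N$. Then $\tau\le c/2+o(1)$ in probability. So the mean-field prediction is wrong when $c<2T_{\mathrm{mf}}(\alpha)$.
\end{remark}

\subsection{Dense Networks and Expanders}

From here on the $\xi_i$ are i.i.d.\ with mean $m$. We consider a sequence of matrices $Q=Q^N$ with breakdown times $\tau_N$, and use the normalised norms $\|x\|_p=(N^{-1}\sum_i|x_i|^p)^{1/p}$. Define the Picard iterates of \eqref{eq:ps} by $L^{(0)}=0$ and $L^{(n+1)}=\Gamma(QL^{(n)}-\xi-W)$. The $n$th iterate at a node depends only on the part of the network within $n$ steps of it. Consider the following conditions.
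\begin{enumerate}[noitemsep,label=(L\arabic*)]
\item There are $\theta<1$ and $K$ such that $\max(\|Qx\|_2,\|Q^\top x\|_2)\le\theta\|x\|_2+K\|x\|_1$ for all $N$ and all $x\ge0$.
\item There are $c>0$ and $\phi=\phi^N\in[0,1]^N$ such that $\|(\phi+c-Q^\top\phi)_+\|_2\to0$.
\item For all $n$ and $t$, $\|L^{(n)}_t\|_1$ converges in probability to a constant $\mu_n(t)$.
\end{enumerate}
The first condition makes small sets of particles subcritical. The second makes the network as a whole supercritical. The third is a weak form of convergence of the networks.

\begin{theorem}\label{thm:local}
Under (L1)--(L3), the time $T_*=\sup\{t:\sup_n\mu_n(t)<\infty\}$ lies in $(0,\infty)$, and $\tau_N\to T_*$ in probability.
\end{theorem}

\begin{corollary}\label{cor:limits}
The breakdown times converge in probability to a constant in $(0,\infty)$ in each of the following cases.
\begin{enumerate}[label=(\roman*)]
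\item The kernels $Nq_{\lceil Nu\rceil\lceil Nu'\rceil}$ on $[0,1]^2$ are uniformly bounded and converge in cut norm to $q$. In addition, $\int_0^1\phi(u)q(u,\cdot)\,\dd u\ge\phi+c$ a.e.\ for some measurable $\phi\colon[0,1]\to[0,1]$ and some $c>0$. The limit is $\sup\{t:\int_0^1\ell_t(u)\,\dd u<\infty\}$, where $\ell$ is the least solution of \eqref{eq:mv} with $Q$ replaced by the integral operator with kernel $q$.
\item $Q=\alpha P$ with $\alpha>1$, where $P$ is the transition matrix of simple random walk on a $d_N$-regular graph and $d_N\to\infty$. All eigenvalues of $P$ except the top one have modulus at most $\theta/\alpha$, for a fixed $\theta<1$. The limit is $T_{\mathrm{mf}}(\alpha)$.
\item The setting is that of (ii), except that the degree is fixed and the graphs converge locally (in the Benjamini--Schramm sense) to a rooted graph $(G,o)$. The limit is $\sup\{t:\E L^o_t<\infty\}$, where $L$ is the least solution of \eqref{eq:ps} on $G$.
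\end{enumerate}
\end{corollary}

The condition on $\phi$ in (i) holds, for instance, if $q$ is bounded away from zero and has spectral radius larger than one. In (ii), the degrees may diverge arbitrarily slowly.

\subsection{The Critical Window}

It was observed in \cite[Remark 1.11]{BHJ} that at $\alpha=1$ the finite system breaks down while its mean-field limit does not. The next result describes the crossover between these behaviours.

Let $Q=\alpha_NP$ with $\alpha_N\ge1$, where $P=P^N$ is a symmetric stochastic matrix with eigenvalues $1=\lambda_1>\lambda_2\ge\dots\ge\lambda_N$. Set
\[
k_N=1+(\alpha_N-1)\sum_{j=2}^N\frac1{1-\lambda_j},\qquad t_N=\frac N{k_N}.
\]
The sum is Kemeny's constant of $P$.

\begin{theorem}\label{thm:window}
Assume that $t_N\to\infty$ and that $1-\lambda_2\ge t_N^{-c}$ for some $c\in(0,1/2)$ and all large $N$.
\begin{enumerate}[noitemsep,label=(\roman*)]
\item If $k_N\to k<\infty$, then $Nm^2/\tau_N$ converges in law to the chi-squared distribution $\chi^2_k$ with $k$ degrees of freedom.
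\item If $k_N\to\infty$, then $\tau_N/t_N\to m^2$ in probability.
\end{enumerate}
\end{theorem}

\subsection{Local Breakdown on Sparse Networks}

When small sets can be supercritical, the system is stopped by the unluckiest of them. Let $G$ be an infinite connected vertex-transitive graph of degree $d$. Let $P_G$ be the transition operator of simple random walk on $G$, and let $\rho_G$ be its norm on $\ell^2(G)$. For $\alpha>1/\rho_G$, define
\[
\sigma_G=\sup\bigl\{|v|_{\ell^2}: v\in\ell^1(G),\ 0\le v\le\alpha P_Gv,\ |v|_{\ell^1}\le1\bigr\}.
\]

\begin{theorem}\label{thm:sparse}
Let $\xi=1$ and $Q=\alpha P$, where $P$ is the transition matrix of simple random walk on a $d$-regular graph with $N$ vertices. Suppose that, for each $R$, all but $N^{o(1)}$ of the balls of radius $R$ in this graph are isomorphic, as rooted graphs, to the ball of radius $R$ in $G$. If $\alpha>1/\rho_G$, then $\sigma_G>0$ and
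\[
\tau_N\log N\to\frac1{2\sigma_G^2}\qquad\text{in probability.}
\]
\end{theorem}

On discrete tori this applies to every $\alpha>1$, since $\rho_G=1$ for lattices. Random regular graphs display all the regimes above.

\begin{corollary}\label{cor:rrg}
Let $\xi=1$ and $d\ge3$. Put the weight $\alpha/d$ on each edge of a uniform random $d$-regular graph with $N$ vertices, and let $\alpha_*=d/(2\sqrt{d-1})$.
\begin{enumerate}[noitemsep,label=(\roman*)]
\item If $\alpha<1$, then $\tau_N=\infty$.
\item If $\alpha=1+\vartheta/N$ with $\vartheta\ge0$, then $N/\tau_N$ converges in law to $\chi^2_k$, where $k=1+\vartheta\frac{d-1}{d-2}$.
\item If $1<\alpha<\alpha_*$, then $\tau_N\to T_d(\alpha)\in(0,\infty)$ in probability. As $\alpha\downarrow1$,
\[
T_d(\alpha)\sim\frac{d-2}{d-1}\cdot\frac1{\alpha-1},\qquad\text{whereas}\qquad T_{\mathrm{mf}}(\alpha)\sim\frac1{\alpha-1}.
\]
\item If $\alpha>\alpha_*$, then $\tau_N\log N$ converges in probability to a constant in $(0,\infty)$.
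\end{enumerate}
\end{corollary}

We do not determine the order of $\tau_N$ at $\alpha=\alpha_*$. Note also that our limit theorems require initial conditions in $[a,b]$, while the result of \cite{BHJ} for the complete graph is stated for general nonnegative ones.

\subsection{Related Literature}

The closest work is \cite{BHJ}. Apart from the complete graph, it obtains information on the law of $\tau$ when the columns of $Q$ sum to one, by adding up the equations. This corresponds to one particular coalition in Theorem \ref{thm:exact}. For matrices of spectral radius less than one, SDE \eqref{eq:ps} was solved by Harrison \& Reiman \cite{HR}. Atar \cite{Atar} studies high-dimensional limits of reflected Brownian motion, including random reflection coefficients, in the completely-$\mathcal S$ regime where no breakdown occurs.

The scalar McKean--Vlasov equation is a form of the cell polarisation model of \cite{CHMV}, and of the supercooled Stefan problem with monotone data. For the latter problem and its particle systems, see \cite{Munoz,BFH1,BFH2}. Networks of populations interacting through hitting times appear in \cite{NS}.

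Several of our tools have known counterparts. The description of a reflection term as the least feasible control is classical for queueing networks \cite[Chapter 7]{CY}. Static versions underlie clearing in financial networks \cite{EN} and the divisible sandpile \cite{LMPU}. Gaussian suprema describe feasibility thresholds of random conic programs in \cite{ALMT}. The quadratic identity in Section \ref{sec:window} is analogous to the squared Bessel computation for Keller--Segel particles in \cite{FJ}.

For particle systems with regular interactions, mean-field limits on graphs of diverging degree, graphon limits and local limits are treated in \cite{DGL}, \cite{BCW} and \cite{LRW}, respectively. Theorem \ref{thm:local} is in the spirit of the locality of the percolation threshold on expanders \cite{BNP}. The two thresholds of Corollary \ref{cor:rrg} resemble those of the contact process on trees \cite{Pem}.

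\subsection{Outline of the Paper}

Section \ref{sec:dual} proves Theorem \ref{thm:exact} by convex duality. Section \ref{sec:mf} proves Theorem \ref{thm:mf}, and Section \ref{sec:local} proves Theorem \ref{thm:local} and Corollary \ref{cor:limits}. The critical window is treated in Section \ref{sec:window} and local breakdown in Section \ref{sec:sparse}. The appendix collects the auxiliary results.

\section{Duality for the Finite System}\label{sec:dual}

Call a bounded path $z\colon[0,t]\to\R^N$ \emph{feasible} if there is a nondecreasing $F\colon[0,t]\to[0,\infty)^N$ such that
\[
z+(I-Q)F\ge0\qquad\text{on }[0,t].
\]
We call $F$ a \emph{certificate} for $z$. It need not be continuous or start from zero. The inequality is equivalent to $F\ge\Gamma(QF-z)$. Hence the Picard iterates of the map $F\mapsto\Gamma(QF-z)$, started from zero, increase and stay below every certificate. Their limit is a fixed point of this map. So $z$ is feasible if and only if the limit is finite, in which case it is the least certificate.

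\begin{lemma}\label{lem:dual}
Let $z\colon[0,t]\to\R^N$ be continuous.
\begin{enumerate}[noitemsep,label=(\roman*)]
\item If $z$ is feasible, then $\int z\cdot\dd\nu\ge0$ for every $V\in\V_t$.
\item If $\int z\cdot\dd\nu>0$ for every nonzero $V\in\V_t$, then $z-\epsilon$ is feasible for some $\epsilon>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Each component of $Q^\top\nu-\nu$ gives nonnegative mass to every interval $[r,t]$, and hence to every interval $(r,t]$. The superlevel sets of a component of a certificate $F$ are intervals of this form. Therefore
\[
\int z\cdot\dd\nu\ge\int(Q-I)F\cdot\dd\nu=\int F\cdot\dd(Q^\top\nu-\nu)\ge0 .
\]

(ii) The continuous feasible paths form a convex cone in $C([0,t];\R^N)$. It contains all nonnegative paths, so it has nonempty interior. It suffices to show that $z$ is an interior point. If not, the Hahn--Banach and Riesz theorems give a nonzero vector of signed measures $\nu$ such that $\int y\cdot\dd\nu\ge0\ge\int z\cdot\dd\nu$ for all $y$ in the cone.

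Taking $y\ge0$ shows that $\nu\ge0$. Next take $y=(Q-I)F$, where $F$ has a single nonzero component, which is continuous, nondecreasing and approximates $\mathbf 1_{[r,t]}$. This shows that $V_r=\nu([r,t])$ lies in $\K$ for each $r$. Thus $V$ is a nonzero element of $\V_t$ with $\int z\cdot\dd\nu\le0$, contrary to the hypothesis.
\end{proof}

\begin{lemma}\label{lem:margin}
Let $z=\xi+W$ and $\epsilon>0$. If $F$ is a certificate for $z-\epsilon$ on $[0,t]$, then $\tau>t$ and $L\le F$ on $[0,t]$.
\end{lemma}

\begin{proof}
Let $u$ be the supremum of those $r<\tau\wedge t$ for which $L\le F$ on $[0,r]$, and suppose that $u<\tau\wedge t$. Since $L$ is continuous and $F$ is nondecreasing, $L_u\le F_u$. For the same reason, $QL\le QF+\epsilon$ on $[0,u']$ for some $u'>u$. On that interval,
\[
L=\Gamma(QL-z)\le\Gamma(QF+\epsilon-z)\le F,
\]
which contradicts the definition of $u$. So $L\le F$ on $[0,\tau\wedge t)$.

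If $\tau\le t$, take $v$ as in \eqref{eq:stop}. Since $Q^\top v-v\ge0$, for $r<\tau$ we have
\[
v\cdot X_r=v\cdot z_r-(Q^\top v-v)\cdot L_r\ge v\cdot\bigl(z_r+(I-Q)F_r\bigr)\ge\epsilon\sum_iv_i .
\]
This contradicts $v\cdot X_\tau=0$. Hence $\tau>t$, and $L_t\le F_t$ by continuity of $L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
We condition on $\xi$ and put $z=\xi+W$, so that
\[
\int z\cdot\dd\nu=\xi\cdot V_0+\int_0^tV\cdot\dd W .
\]
If $\tau>t$, then $L$ is a certificate for $z$, so $S_t\le1$ by Lemma \ref{lem:dual}(i). If $S_t<1$, then $\tau>t$ by Lemmas \ref{lem:dual}(ii) and \ref{lem:margin}. Since $S_t$ is nondecreasing in $t$, it follows that
\[
\inf\{t:S_t\ge1\}\le\tau\le\inf\{t:S_t>1\}.
\]
By Brownian scaling, $S_t$ has the law of $\sqrt t\,S_1$. Hence both infima have the law of $S_1^{-2}$. Being ordered, they agree almost surely, which proves the main assertions.

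If $\sigma=0$, then $W$ stays orthogonal to the span of $\K$, and $S_1=0$. If $\sigma>0$, let $v$ attain the maximum. The paths $V=v\mathbf 1_{[0,r]}$ give $S_1\ge\sup_{r\le1}(-v\cdot W_r)>0$ a.s. This proves (i).

Each variable in the supremum defining $S_1$ has variance $\int_0^1V_r^\top AV_r\,\dd r\le\sigma^2$, with equality for $V\equiv v$. So (ii) is the Gaussian concentration inequality for suprema \cite[Theorem 5.8]{BLM}. Item (iii) follows from (ii) and the bound $S_1\ge-v\cdot W_1$.
\end{proof}

We record a consequence of the definition for later use. Let $W^*$ be the vector with components $\sup_{r\le1}(-W^i_r)$. Then
\begin{equation}\label{eq:static}
S_1\le\max\{v\cdot W^*:v\in\K,\ \xi\cdot v\le1\}.
\end{equation}

\section{The Mean-Field Approximation}\label{sec:mf}

The plan is to compare the Picard iterates of \eqref{eq:ps} and \eqref{eq:mv} for all $n$ at once. The error is then absorbed by a small shift of the initial condition.

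\subsection{Properties of the McKean--Vlasov System}

For $y\in\R$, let $\ell(y)$ be the least solution of \eqref{eq:mv} with $\xi+y$ in place of $\xi$.

\begin{lemma}\label{lem:mv}
We have $T\ge a^2/\kappa^2$. Let $0<t<t'<T$ and $\epsilon=a(1-\sqrt{t/t'})$. Then
\begin{equation}\label{eq:lip}
|\ell_r(y)-\ell_r|\le\frac{|y|}{\epsilon}\,\ell_{t'}\qquad\text{for }r\le t,\ |y|\le\epsilon .
\end{equation}
Moreover, $\ell$ is locally $1/2$-H\"older continuous on $[0,T)$.
\end{lemma}

\begin{proof}
Any nonnegative $f$ with $f\ge\E\,\Gamma(Qf-\xi-W)$ dominates the Picard iterates, and hence $\ell$. Since $\E\sup_{r\le h}(-W^i_r)\le\sqrt h$, the constant $f=\sqrt h$ has this property on $[0,h]$ when $\kappa\sqrt h\le a$. This gives the bound on $T$.

By induction, every iterate is convex and nonincreasing in $y$, and so the same is true of $\ell_r(y)$. By Brownian scaling, the least solution started from $\sqrt{t/t'}\,\xi$ equals $\sqrt{t/t'}\,\ell_{t'}$ at time $t$. As $\sqrt{t/t'}\,\xi\le\xi-\epsilon$, we get $\ell_t(-\epsilon)\le\ell_{t'}$. Convexity now yields \eqref{eq:lip}.

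Finally, let $r\le t$ and $\kappa\sqrt h\le\epsilon$. The function $f=\ell_{\cdot\wedge r}(-\kappa\sqrt h)+\sqrt h$ satisfies $f\ge\E\,\Gamma(Qf-\xi-W)$ on $[0,r+h]$. Hence $\ell_{r+h}\le\ell_r(-\kappa\sqrt h)+\sqrt h$, and \eqref{eq:lip} gives the H\"older bound.
\end{proof}

\subsection{A Comparison Uniform in the Number of Iterations}

In this subsection we work on $[0,1]$ with the input $z=\zeta+W$. The $\zeta_i$ are independent of each other and of $W$, and each takes values in an interval of length $b'$.

Let $\F$ be a monotone map from bounded paths to nonnegative bounded paths, and let $y\in\R$. We write $H_\F(y)$ for the increasing limit of the iterates
\[
g^0=-y,\qquad g^{n+1}=\F(g^n)-y .
\]
It is nonincreasing in $y$. Suppose that two such maps differ by at most $D$ on all the iterates defining $H_{\F_2}(y)$. Then monotonicity and induction give
\begin{equation}\label{eq:compare}
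H_{\F_1}(y+D)\le H_{\F_2}(y)\le H_{\F_1}(y-D).
\end{equation}

We now take $\F(g)=Q\Gamma(g-z)$, and write $H=H_\F$ and $\tilde H=H_{\E\F}$. The path $z+y$ is feasible if and only if $H(y)$ is finite, and then $H(y)=QF-y$ for its least certificate $F$. Likewise, $\tilde H(y)=Q\ell(y)-y$, where $\ell(y)$ is started from $\zeta+y$.

\begin{proposition}\label{prop:sandwich}
For each $y\in\R$ there is a random variable $D\ge0$ such that
\[
H(y+D)\le\tilde H(y)\le H(y-D)
\]
and, with a universal constant $C$,
\[
\pr\bigl(D>C(1+b')\beta(\sqrt{\log N}+u)\bigr)\le e^{-u^2}\qquad\text{for }u\ge0 .
\]
\end{proposition}

\begin{proof}
\emph{Step 1: discretisation of time.} Let $\hat z_r=z_{\lfloor Nr\rfloor/N}$ and $\hat\F(g)=Q\Gamma(g-\hat z)$. The row sums of $Q$ are at most $\sqrt N\beta$. So $\F$ and $\hat\F$ differ everywhere by at most
\[
D_0=\sqrt N\beta\max_j\sup_{r\le1}|z^j_r-\hat z^j_r| .
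\]
The ratio $D_0/\beta$ is the maximum of $N^2$ copies of $\sup_{r\le1}|W^1_r|$, so $D_0$ obeys a tail bound of the required form. With $y_\pm=y\pm\E D_0$, \eqref{eq:compare} gives
\[
H_{\E\hat\F}(y_+)\le\tilde H(y)\le H_{\E\hat\F}(y_-).
\]
Let $(g^n)$ be the iterates defining $H_{\E\hat\F}(y_\pm)$, and set
\[
D_\pm=\sup_n\max_i\sup_{r\le1}\bigl|\hat\F(g^n)^i_r-\E\hat\F(g^n)^i_r\bigr| .
\]
A second application of \eqref{eq:compare} proves the claimed inequalities with $D=\E D_0+D_0+\max(D_+,D_-)$. It remains to bound $D_\pm$.

The $g^n$ are deterministic step functions on the grid $\{0,1/N,\dots,1\}$. By Lemma \ref{lem:mono} and induction, $g^{n+1}-g^n$ is nonnegative and nondecreasing in time. Fix $i$ and a grid time $r$, and put $\Gamma^j_n=\Gamma(g^{n,j}-\hat z^j)_r$. The deviation at $(i,r)$ equals $Y'_n+Y''_n$, where
\[
Y'_n=\sum_jq_{ij}\bigl(\Gamma^j_n-\E[\Gamma^j_n\,|\,\zeta_j]\bigr),\qquad
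Y''_n=\sum_jq_{ij}\bigl(\E[\Gamma^j_n\,|\,\zeta_j]-\E\Gamma^j_n\bigr).
\]
By monotone convergence, we may restrict $n$ to a finite range.

\emph{Step 2: the Brownian fluctuations.} Given $\zeta$, the vector $(\sum_jq_{ij}\Gamma^j_n)_n$ is a Lipschitz function of the values of $W$ on the grid. Let $\gamma^j_n$ be the last grid time in $[0,r]$ at which $g^{n,j}-\hat z^j$ takes the value $\Gamma^j_n$, and let $\gamma^j_n=0$ if there is none. Since $g^{n+1}-g^n$ is nonnegative and nondecreasing, $\gamma^j_n$ is nondecreasing in $n$.

Almost surely, the derivative of our function in the direction of an independent copy $W'$ of $W$ is
\[
\Bigl(-\sum_jq_{ij}W'^{\,j}_{\gamma^j_n}\Bigr)_n .
\]
Given $W$ and $\zeta$, this sequence has independent centred Gaussian increments, and its variances are at most $\beta^2$. The inequalities \eqref{eq:pisier} and \eqref{eq:levy} therefore give, for $\lambda>0$,
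\[
\E\bigl[\exp(\lambda\sup\nolimits_n|Y'_n|)\bigm|\zeta\bigr]\le4\exp(\pi^2\lambda^2\beta^2/8).
\]

\emph{Step 3: the initial conditions.} Let $\psi^j_n(x)$ be the mean of $\Gamma^j_n$ when $\zeta_j$ is set equal to $x$. For $x<x'\le x+b'$,
\[
\psi^j_n(x)-\psi^j_n(x')=\int_x^{x'}\pr(\Gamma^j_n>0\,|\,\zeta_j=w)\,\dd w .
\]
This lies in $[0,b']$ and is nondecreasing in $n$. Symmetrising with an independent copy of $\zeta$ and applying Lemma \ref{lem:rad}, we get
\[
\E\exp(\lambda\sup\nolimits_n|Y''_n|)\le4\exp(\lambda^2b'^2\beta^2/2).
\]
Thus $\sup_n|Y'_n+Y''_n|$ has Gaussian tails on the scale $(1+b')\beta$. A union bound over the $N(N+1)$ pairs $(i,r)$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mf}]
For $s>0$, apply Proposition \ref{prop:sandwich} with $\zeta=s\xi$ and $y=0$. Then
\[
\E D\le C\bigl(1+s(b-a)\bigr)\beta\sqrt{\log N}.
\]
By Brownian scaling, $\tilde H(0)$ is finite on $[0,1]$ if $s>T^{-1/2}$, and it is not if $s<T^{-1/2}$. Note also that $\xi\cdot V_0\le1$ implies $\sum_iV^i_0\le1/a$.

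If $s>T^{-1/2}$, then $H(D)$ is finite, so $s\xi+W+D$ is feasible. Lemma \ref{lem:dual}(i) gives $S_1\le s+D/a$. If $s<T^{-1/2}$, then $H(-D)$ is not finite, so $s\xi+W-D$ is not feasible. Lemma \ref{lem:dual}(ii) gives $S_1\ge s-D/a$. Take expectations of $(S_1-s)_+$ in the first case and of $(s-S_1)_+$ in the second, and let $s\to T^{-1/2}$. (If $T=\infty$, only the first case is needed.) Together with Theorem \ref{thm:exact}, this proves \eqref{eq:mfbound}.

For the second assertion, Proposition \ref{prop:sandwich} holds by scaling on $[0,t]$ with $\zeta=\xi$, with a constant depending on $t$. Let $\eta=C''\beta\sqrt{\log N}$, where $C''=C''(b,t)$ is so large that the variables $D$ for $y=\eta$ and $y=-\eta$ are both less than $\eta$ with probability at least $1-2/N$. Choose $c$ so that $\eta\le\epsilon$, with $\epsilon$ as in Lemma \ref{lem:mv}.

On this event, $H(D-\eta)\le Q\ell(-\eta)+\eta<\infty$ with $D-\eta<0$. By Lemma \ref{lem:margin}, we have $\tau>t$ and $QL\le Q\ell(-\eta)+\eta$ on $[0,t]$. Since $L$ is a certificate for $\xi+W$, we also have
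\[
QL\ge H(0)\ge\tilde H(\eta)=Q\ell(\eta)-\eta .
\]
Now \eqref{eq:lip} gives $|QL-Q\ell|\le\eta(1+Q\ell_{t'}/\epsilon)$ on $[0,t]$. As $\Gamma$ is $1$-Lipschitz for the supremum norm, $|X-\tilde X|$ is at most twice this bound.
\end{proof}

\section{Limits of Dense Networks and Expanders}\label{sec:local}

\begin{proof}[Proof of Theorem \ref{thm:local}]
By (L1), every $v\in\K$ satisfies $\|v\|_2\le K\|v\|_1/(1-\theta)$. Hence, by the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:deloc}
v\cdot x\le\frac{K}{a(1-\theta)}\|x\|_2\qquad\text{for }x\in\R^N\text{ and }v\in\K\text{ with }\xi\cdot v\le1 .
\end{equation}
Fix $t>0$, and let $w$ be the vector with components $\sup_{r\le t}(-W^i_r)$. By the law of large numbers, $\|w\|_2\to\sqrt t$ in probability.

\emph{Step 1: survival.} Suppose that $t<T_*$, and put $\Delta^n=L^{(n+1)}_t-L^{(n)}_t$. By Lemma \ref{lem:mono} and induction, $L^{(n+1)}-L^{(n)}$ is nondecreasing in time, and $0\le\Delta^{n+1}\le Q\Delta^n$. Also $\Delta^0\le w$. Applying (L1) and summing over $n$ gives
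\[
(1-\theta)\sum_{n<k}\|\Delta^n\|_2\le\|w\|_2+K\|L^{(k)}_t\|_1 .
\]
By (L3), there is a constant $C$ such that, for each fixed $k$ and with probability tending to one, $\|\Delta^n\|_2\le C/k$ for some $n<k$.

For that $n$, the path $L^{(n+1)}$ is a certificate for $\xi+W+Q\Delta^n$ on $[0,t]$. Lemma \ref{lem:dual}(i), \eqref{eq:deloc} and (L1) then give $S_t\le1+C'/k$, with $C'$ independent of $k$. Now $k$ is arbitrary, and $\tau_N^{-1/2}$ has the law of $S_t/\sqrt t$. We conclude that $\pr(\tau_N>t')\to1$ for every $t'<t$.

\emph{Step 2: breakdown.} On $\{\tau_N>t\}$ we have $L_t\le QL_t+w$. So (L1) gives
\[
(1-\theta)\|L_t\|_2\le\|w\|_2+K\|L_t\|_1 .
\]
Pairing \eqref{eq:ps} with $\phi$ and using (L2), we also have
\[
0\le N^{-1}\phi\cdot X_t\le b+N^{-1}\phi\cdot W_t-c\|L_t\|_1+o(1)\|L_t\|_2 .
\]
Hence $\|L_t\|_1\le b/c+1$ on $\{\tau_N>t\}$, outside an event of vanishing probability. Since $L^{(n)}\le L$, it follows that $\pr(\tau_N>t)\to0$ whenever $\sup_n\mu_n(t)>b/c+1$. This covers every $t>T_*$.

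It also covers all large $t$, because $\mu_1(t)\to\infty$ as $t\to\infty$. In view of Step 1, this forces $T_*<\infty$. Finally, \eqref{eq:static} and \eqref{eq:deloc} show that $\pr(\tau_N>t)\to1$ for small $t>0$. In view of Step 2, this forces $T_*>0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:limits}]
In (i), condition (L1) holds with $\theta=0$. Convergence in cut norm is equivalent to convergence of the integral operators in the $L^\infty\to L^1$ norm, and the same applies to their adjoints \cite[Chapter 8]{Lov}. Since the kernels are bounded, (L2) holds with the averages of $\phi$ over the intervals $((i-1)/N,i/N]$. In (ii) and (iii), separating the top eigenvector gives $\|Qx\|_2\le\theta\|x\|_2+\alpha\|x\|_1$, and (L2) holds with $\phi=1$. It remains to verify (L3) and to identify $\mu_n$.

In (iii), $L^{(n),i}_t$ is a function of the ball of radius $n$ about $i$ and of the noise in that ball. Its second moment is bounded uniformly in $N$ and $i$. Local convergence and Chebyshev's inequality give (L3) with $\mu_n(t)=\E L^{(n),o}_t$.

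In (i) and (ii), the row and column sums of $Q$ are bounded by a constant $K$, and $\beta\to0$. Put $\tilde L^{(0)}=0$ and $\tilde L^{(n+1)}=\Gamma(Q\ell^{(n)}-\xi-W)$. The components of $\tilde L^{(n)}$ are independent and nondecreasing, have means $\ell^{(n)}$, and have second moments bounded uniformly in $N$. Symmetrisation and Lemma \ref{lem:rad} give
\[
\E\sup_{r\le t}\bigl|(Q\tilde L^{(n)}_r-Q\ell^{(n)}_r)_i\bigr|\le C_n\beta .
\]
Thus $\delta_n=\E\bigl\|\sup_{r\le t}|L^{(n)}_r-\tilde L^{(n)}_r|\bigr\|_1$ satisfies $\delta_{n+1}\le K\delta_n+C_n\beta$, and so $\delta_n\to0$ for each $n$. Consequently $\|L^{(n)}_t\|_1-\|\ell^{(n)}_t\|_1\to0$ in probability. In (ii), $\ell^{(n)}$ is the $n$th iterate of the scalar equation, and we are done.

In (i), regard $\ell^{(n)}$ as a step function of $u\in[0,1]$. We show by induction that it converges in $L^1([0,1];C[0,t])$ to the $n$th iterate for the kernel $q$. If this holds for $n$, then convergence of the operators shows that $Q\ell^{(n)}_r$ converges in $L^1$ for each $r$. These functions are nondecreasing in $r$, and their limit is bounded and continuous in $r$. A finite grid of times therefore upgrades the convergence to $L^1([0,1];C[0,t])$. The Lipschitz property of $\Gamma$ completes the induction.
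\end{proof}

\section{The Critical Window}\label{sec:window}

\begin{proof}[Proof of Theorem \ref{thm:window}]
Write $\alpha=\alpha_N$, and let a bar denote the average of the coordinates of a vector. Let $\Pi$ be the orthogonal projection onto the vectors of mean zero. Kemeny's constant is at least $N/4$, so
\[
\alpha-1\le4/t_N=o(1-\lambda_2).
\]
For large $N$, the matrix $I-Q$ is therefore positive definite on the range of $\Pi$. Let $R$ be its inverse there, extended by zero on the constants. Then
\[
0\le R\le2t_N^c,\qquad R(I-Q)=\Pi,\qquad(\alpha-1)\tr R=(1+o(1))(k_N-1),
\]
where the first pair of inequalities is in the sense of quadratic forms.

\emph{Step 1: an identity without local times.} Let $Y=\bar X$ and $J=N^{-1}X^\top RX$. We have
\[
\dd Y=\dd\bar W-(\alpha-1)\,\dd\bar L .
\]
Since $X\cdot\dd L=0$, It\^o's formula gives
\[
\dd J=\dd M+N^{-1}\tr R\,\dd t-2Y\,\dd\bar L,\qquad\text{where }\dd M=2N^{-1}RX\cdot\dd W .
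\]
The local times cancel in the combination
\begin{equation}\label{eq:virial}
\dd\bigl(Y^2-(\alpha-1)J\bigr)=2Y\,\dd\bar W+\frac{1-(\alpha-1)\tr R}{N}\,\dd t-(\alpha-1)\,\dd M .
\end{equation}

\emph{Step 2: the error terms.} Fix $U>0$. All bounds in this step are uniform over $t\le\tau_N\wedge Ut_N$. Since $t_N\le N$,
\[
\|X_t\|_1=Y_t\le b+\bar W_t=O_\pr(1).
\]
Since $QL$ is nonnegative and nondecreasing, $X^i_t\le b+2\sup_{r\le t}|W^i_r|$. So $\|X_t\|_p=O_\pr(t_N^{1/2})$ for each finite $p$. Interpolating between these two bounds with $p$ large gives
\[
\|X_t\|_2^2=O_\pr(t_N^{1/2+\epsilon}),
\]
where we fix $\epsilon\in(0,1/2-c)$. It follows that $(\alpha-1)J=O_\pr(t_N^{c+\epsilon-1/2})$, and that the quadratic variation of $(\alpha-1)M$ is $O_\pr(t_N^{2c+\epsilon-1/2}/N)$. Both tend to zero.

Put $Z_u=Y^2_{t_Nu}$ and $u_N=\tau_N/t_N$, and let $B_u=\sqrt{k_N}\,\bar W_{t_Nu}$, which is a standard Brownian motion. With the convention $1/k=0$ in case (ii), \eqref{eq:virial} becomes
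\begin{equation}\label{eq:besq}
Z_u=m^2+\frac2{\sqrt k}\int_0^u\sqrt{Z_v}\,\dd B_v+\Bigl(\frac2k-1\Bigr)u+o_\pr(1),
\end{equation}
uniformly in $u\le u_N\wedge U$.

\emph{Step 3: the value of $Z$ at the breakdown.} Take $v$ as in \eqref{eq:stop}. From $0\le v\le Qv$ we get $v^\top(I-Q)v\le0$, and hence
\[
(1-\alpha\lambda_2)\|\Pi v\|_2^2\le(\alpha-1)\bar v^2 .
\]
Moreover, $0=N^{-1}v\cdot X_{\tau_N}=\bar vY_{\tau_N}+N^{-1}\Pi v\cdot X_{\tau_N}$. Therefore, on $\{u_N\le U\}$,
\begin{equation}\label{eq:end}
Z_{u_N}\le\frac{\alpha-1}{1-\alpha\lambda_2}\|X_{\tau_N}\|_2^2=o_\pr(1).
\end{equation}

\emph{Step 4: conclusion.} In case (ii), \eqref{eq:besq} reads $Z_u=m^2-u+o_\pr(1)$. Together with $Z\ge0$ and \eqref{eq:end}, this gives $u_N\to m^2$ in probability.

In case (i), let $Z^*$ solve \eqref{eq:besq} without the error term and with the same $B$. Let $\varrho_\eta$ be its hitting time of $\eta\in[0,m^2)$. The coefficients are Lipschitz away from zero. So for $\eta>0$, localisation and Gronwall's lemma show that $Z-Z^*\to0$ in probability, uniformly on $[0,u_N\wedge\varrho_\eta\wedge U]$. By \eqref{eq:end}, $\pr(u_N\le\varrho_\eta\wedge U)\to0$.

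On the other hand, for $\varrho_\eta\le u<u_N$ we have
\[
0\le\sqrt{Z_u}\le\sqrt{Z_{\varrho_\eta}}+k_N^{-1/2}(B_u-B_{\varrho_\eta}).
\]
Hence, on $\{\varrho_\eta\le U\}$ and with probability tending to one, $u_N-\varrho_\eta$ is at most the time that $B$ needs after $\varrho_\eta$ to drop by $2\sqrt{k\eta}$. Letting $\eta\downarrow0$ and $U\uparrow\infty$, we find that $u_N$ converges in law to $\varrho_0$.

Finally, $(Z^*_{kv})_{v\ge0}$ is a squared Bessel process of dimension $2-k<2$ started from $m^2$. Its hitting time of zero has the law of $m^2/(2\gamma)$, where $\gamma$ is a gamma variable of shape $k/2$ \cite{GJY}. As $\tau_N/N=u_N/k_N$ and $2\gamma$ has law $\chi^2_k$, this proves (i).
\end{proof}

\section{Local Breakdown}\label{sec:sparse}

We work in the setting of Theorem \ref{thm:sparse}. Call a vertex \emph{$R$-regular} if its ball of radius $R$ is isomorphic to the ball of radius $R$ in $G$. Write $F^R$ for the set of vertices within distance $R$ of a set $F$.

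\begin{lemma}\label{lem:finite}
We have $\sigma_G>0$, and the supremum defining $\sigma_G$ may be restricted to finitely supported $v$.
\end{lemma}

\begin{proof}
The number $\rho_G$ is the supremum of the spectral radii of the restrictions of $P_G$ to finite connected sets. So one such restriction has spectral radius larger than $1/\alpha$. By scaling and translating its Perron vector, we obtain for each vertex $i$ a finitely supported $h^i\ge0$ with
\[
\alpha P_Gh^i-h^i\ge\mathbf 1_{\{i\}},
\]
and with $|h^i|_{\ell^1}$ independent of $i$. In particular, $\sigma_G>0$.

Now let $v\in\ell^1(G)$ satisfy $0\le v\le\alpha P_Gv$. For $\eta>0$, we have $\alpha P_G(v-\eta)_+\ge v-\alpha\eta$. Hence the finitely supported vector
\[
v^\eta=(v-\eta)_++(\alpha-1)\eta\sum_{i:\,v_i>\eta}h^i
\]
satisfies $v^\eta\le\alpha P_Gv^\eta$. Since $\eta\,\#\{i:v_i>\eta\}\to0$, we have $v^\eta\to v$ in $\ell^1$, and so also in $\ell^2$.
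\end{proof}

\begin{lemma}\label{lem:cluster}
For every $k\ge1$ and $\epsilon>0$ there is an $R$ with the following property. If $F$ is a set of at most $k$ $R$-regular vertices in a finite $d$-regular graph, and $0\le v\le\alpha Pv$, then
\[
|v|_{\ell^2(F)}\le(\sigma_G+\epsilon)\,|v|_{\ell^1(F^R)} .
\]
\end{lemma}

\begin{proof}
Otherwise there are counterexamples with $R\to\infty$, which we normalise by $|v|_{\ell^1(F^R)}=1$. Passing to a subsequence, we may split $F$ into a fixed number of groups, such that distances stay bounded within groups and diverge between groups.

Choose one vertex in each group $g$, and transfer $v$ from the ball of radius $R$ about it to $G$. Along a further subsequence, these functions converge pointwise to limits $v^g$ with $0\le v^g\le\alpha P_Gv^g$ on $G$. Balls of any fixed radius about different groups are eventually disjoint, so $\sum_g|v^g|_{\ell^1}\le1$. Therefore
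\[
\limsup|v|_{\ell^2(F)}\le\sum_g|v^g|_{\ell^2}\le\sigma_G,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sparse}]
Let $u=\sqrt{2\log N}$. By Theorem \ref{thm:exact}, it suffices to show that $S_1/u\to\sigma_G$ in probability. Fix $\epsilon\in(0,\sigma_G)$.

By Lemma \ref{lem:finite}, there is a finitely supported $v$ on $G$ with $0\le v\le\alpha P_Gv$, $|v|_{\ell^1}\le1$ and $|v|_{\ell^2}\ge\sigma_G-\epsilon$. For large $N$, the cone $\K$ contains at least $cN$ copies of $v$ with disjoint supports, for some $c>0$. The corresponding constant paths $V$ give independent centred Gaussian variables of variance $|v|^2_{\ell^2}$. Hence $S_1\ge(\sigma_G-2\epsilon)u$ with probability tending to one.

For the upper bound we use \eqref{eq:static}, in which the $W^*_i$ are independent and distributed as the modulus of a standard normal variable. Call a vertex $i$ \emph{high} if $W^*_i>\epsilon u$. This has probability at most $2N^{-\epsilon^2}$. Let $k=\lceil\epsilon^{-2}\rceil$, and take $R$ from Lemma \ref{lem:cluster}.

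Call a set of vertices \emph{linked} if it is connected by steps of length at most $2R$. There are $O(N)$ linked sets with at most $k+1$ vertices. By union bounds, the following hold with probability tending to one:
\begin{enumerate}[noitemsep,label=(\alph*)]
\item every high vertex is $R$-regular;
\item no linked set of $k+1$ vertices consists entirely of high vertices;
\item $|W^*|_{\ell^2(F)}\le(1+\epsilon)u$ for every linked set $F$ with at most $k$ vertices.
\end{enumerate}
On this event, split the high vertices into maximal linked sets $F$. Each has at most $k$ elements, and the sets $F^R$ are disjoint. For $v\in\K$ with $\sum_iv_i\le1$, Lemma \ref{lem:cluster} gives
\[
v\cdot W^*\le\epsilon u+\sum_F|v|_{\ell^2(F)}|W^*|_{\ell^2(F)}\le\epsilon u+(\sigma_G+\epsilon)(1+\epsilon)u .
\]
Letting $\epsilon\downarrow0$ completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rrg}]
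In (i) we have $\K=\{0\}$, so Theorem \ref{thm:exact} applies.

For the other items, let $G$ be the $d$-regular tree. It has $\rho_G=1/\alpha_*$, and its Green function equals $(d-1)/(d-2)$ on the diagonal \cite{Kes}. The expected number of cycles of any given length in the random graph is bounded. So, for each $R$, with probability tending to one, at most $\log N$ vertices fail to be $R$-regular. By Friedman's theorem \cite{Fri}, for each $\epsilon>0$ and with probability tending to one, all eigenvalues of $P$ except the top one have modulus at most $1/\alpha_*+\epsilon$.

Local convergence and this spectral gap imply that Kemeny's constant divided by $N$ tends to $(d-1)/(d-2)$ in probability. Along a subsequence of any given sequence, all these properties hold almost surely, and we may condition on the graphs. Then (ii) follows from Theorem \ref{thm:window}(i), the convergence in (iii) from Corollary \ref{cor:limits}(iii), and (iv) from Theorem \ref{thm:sparse}.

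For the asymptotics in (iii), let $\alpha_j\downarrow1$. Choose $N_j$ so large that $N_j(\alpha_j-1)\to\infty$ and $\tau_{N_j}/T_d(\alpha_j)\to1$ in probability. Theorem \ref{thm:window}(ii) then gives $(\alpha_j-1)T_d(\alpha_j)\to(d-2)/(d-1)$. The same argument with $P_{ij}=1/N$, whose Kemeny constant is $N-1$, and with Theorem \ref{thm:mf}, gives the asymptotics of $T_{\mathrm{mf}}$.
\end{proof}

\appendix

\section{Auxiliary Results}

We use two standard inequalities. The first is the Maurey--Pisier inequality \cite[Theorem 2.2]{Pis}. Let $w$ and $w'$ be independent copies of a nondegenerate centred Gaussian vector, let $f$ be a Lipschitz map into a finite-dimensional space, and let $\Phi$ be convex. Then
\begin{equation}\label{eq:pisier}
\E\,\Phi\bigl(f(w)-\E f(w)\bigr)\le\E\,\Phi\bigl(\tfrac\pi2\,\mathrm Df(w)\,w'\bigr).
\end{equation}
The second is L\'evy's inequality \cite[Proposition 2.3]{LT}. If $\Sigma_1,\dots,\Sigma_n$ are the partial sums of independent symmetric random variables, then
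\begin{equation}\label{eq:levy}
\pr\Bigl(\max_{k\le n}|\Sigma_k|>x\Bigr)\le2\,\pr(|\Sigma_n|>x)\qquad\text{for }x>0 .
\end{equation}

The next lemma is a form of the usual comparison principle for the Skorokhod map.

\begin{lemma}\label{lem:mono}
Let $f$ be a bounded real function on $[0,t]$, and let $h$ be nonnegative and nondecreasing. Then $\Gamma(f+h)-\Gamma(f)$ is nondecreasing and lies between $0$ and $h$.
\end{lemma}

\begin{proof}
The bounds are immediate. Let $r<r'$ and $\delta=\Gamma(f+h)_r-\Gamma(f)_r\le h_r$. Then
\[
\Gamma(f+h)_{r'}\ge\max\Bigl(\Gamma(f)_r+\delta,\ \sup_{(r,r']}f+h_r\Bigr)\ge\Gamma(f)_{r'}+\delta .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:rad}
Let $f^1,\dots,f^N$ be nondecreasing functions on a countable subset of $\R$, with $0\le f^j\le b_j$. Let $\varepsilon_1,\dots,\varepsilon_N$ be independent uniform signs. Put $Y=\sup_r|\sum_j\varepsilon_jf^j_r|$ and $s^2=\sum_jb_j^2$. Then $\E Y\le2s$, and $\E e^{\lambda Y}\le4e^{\lambda^2s^2/2}$ for $\lambda>0$.
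\end{lemma}

\begin{proof}
By monotone convergence, we may assume that the index set is finite. Write $f^j_r=b_j\pr(U_j\le r)$, where the $U_j$ take values in $\R\cup\{\infty\}$ and are independent of the signs. By Jensen's inequality, we may replace $f^j_r$ by $b_j\mathbf 1_{\{U_j\le r\}}$ and condition on the $U_j$. After ordering the indices according to $U_j$, the supremum is at most the largest modulus of a partial sum of $\sum_j\varepsilon_jb_j$. Both bounds now follow from \eqref{eq:levy}, together with $\E(\sum_j\varepsilon_jb_j)^2=s^2$ and $\cosh x\le e^{x^2/2}$.
\end{proof}

\end{document}
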